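# Plasma drag on walls bounded by strings and the gravitational wave spectrum of $SO(10)$ pseudo-Goldstone dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the thermal plasma changes the gravitational wave signal from walls bounded by strings in the $SO(10)$ model of pseudo-Goldstone dark matter (pGDM). Existing spectra assume that a string loop spanned by a wall loses energy only to gravitational waves. We show that the wall carries a Higgs charge and therefore reflects Standard Model fermions. We then prove a lower bound on the resulting energy loss that holds for arbitrary motion of a thin oriented wall. For a large loop of length $l$ and wall tension $\sigma$, the bound is proportional to $\sigma l$, which is the optimal scaling. If the loops keep a three-dimensional shape, it gives a closed-form ceiling on the low-frequency spectrum. For benchmarks with $G\mu=10^{-15}$–$10^{-11}$ and $\langle16_H\rangle=10$–$100$ TeV, the infrared break rises by a factor of at least 7–25, and the $f^3$ tail falls by a factor of at least $4\times10^2$–$2\times10^4$.

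## 1 Introduction

A pseudo-Goldstone boson is an attractive dark matter candidate because its scattering on nuclei vanishes at zero momentum transfer [1]. The idea can be realized with a gauged $U(1)_{B-L}$ [2] and embedded in $SO(10)$ [3,4]. There the VEV $\langle126_H\rangle$ leaves a $\mathbb Z_2$ unbroken and produces strings of tension $\mu$. The much smaller VEV $\langle16_H\rangle$ breaks this $\mathbb Z_2$ and attaches a wall of tension $\sigma$ to each string [5].

Maji, Park and Shafi [6] computed the gravitational wave background of this system, following Refs. [7,8]. Their prediction rests on two ingredients.

1. Loops form with length $\alpha t$, where $\alpha\simeq0.1$, until the time $R_c=\mu/\sigma$.
2. Each loop then decays by gravitational radiation alone. The largest ones live for about $\alpha R_c/\Gamma G\mu$, with $\Gamma\simeq50$, and they fix the infrared break and the $f^3$ tail below it.

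Recent studies of walls bounded by strings retain the second ingredient [9]. It requires the wall to remain almost lossless for $1/\Gamma G\mu\gtrsim10^7$ oscillations.

Friction has been studied for strings [10] and for wall networks [11,12], and Ref. [8] estimates its effect on string-wall pieces while leaving it out of the spectra. A dimensional estimate does not settle the matter, however. The drag acts on the wall, whereas the energy is stored in the string, and the wall might slow down or rearrange itself so as to avoid the drag. We show that it cannot do so: the motion of the string forces the wall to sweep out a definite volume in every period.

In Sec. 2 we calculate the drag on the pGDM wall. Sec. 3 proves the bound on the energy loss. In Sec. 4 we derive the ceiling on the spectrum and state the further assumptions it needs. We conclude in Sec. 5.

## 2 Pseudo-Goldstone walls and their coupling to the plasma

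Write the light singlet as $S=(s+i\chi)/\sqrt2$, with $\varphi^2=s^2+\chi^2$ and VEV $v_s\equiv\langle16_H\rangle$. The potential of Refs. [1,6] is

$$
V=\frac{\lambda_h}{4}(h^2-v_H^2)^2+\frac{\lambda_{hs}}{4}(h^2-v_H^2)(\varphi^2-v_s^2)+\frac{\lambda_s}{4}(\varphi^2-v_s^2)^2+\frac{m_\chi^2}{2}\chi^2 . \tag{1}
$$

The CP-even scalars have masses $m_h<m_2$ and mixing angle $\theta$. We take $\lambda_{hs}>0$.

If the Higgs gradient is neglected, then $h^2-v_H^2=-\lambda_{hs}(\varphi^2-v_s^2)/2\lambda_h$, and $\lambda_s$ is replaced by $\lambda=\lambda_s-\lambda_{hs}^2/4\lambda_h$. Define

$$
m_s^2=2\lambda v_s^2=\frac{m_h^2m_2^2}{m_h^2\cos^2\theta+m_2^2\sin^2\theta}.
$$

For $2m_\chi<m_s$ the wall is the known two-field kink [13],

$$
s=v_s\tanh m_\chi z,\qquad
\chi=\pm v_s\sqrt{1-\frac{4m_\chi^2}{m_s^2}}\;{\rm sech}\,m_\chi z,\qquad
\sigma=2m_\chi v_s^2\left(1-\frac{4m_\chi^2}{3m_s^2}\right). \tag{2}
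$$

The phase of $S$ turns by $\pi$ across the wall, and the sense of this rotation orients the wall. The sense can reverse only on lines where $S=0$. We assume that the walls spanning the loops are free of such lines.

Since $\varphi^2-v_s^2=-(2m_\chi^2/\lambda)\,{\rm sech}^2m_\chi z$, the Higgs profile is

$$
h^2=v_H^2\left(1+\beta\,{\rm sech}^2m_\chi z\right),\qquad
\beta=2\sin2\theta\,\frac{v_s}{v_H}\left(\frac{m_\chi^2}{m_h^2}-\frac{m_\chi^2}{m_2^2}\right). \tag{3}
$$

The wall therefore has a Higgs charge

$$
Q\equiv\int(h-v_H)\,dz=\frac{v_H}{m_\chi}\left[2\sqrt\beta\arctan\sqrt\beta-\ln(1+\beta)\right]. \tag{4}
$$

To check Eq. (4), differentiate with respect to $\beta$ and substitute $y=\tanh m_\chi z$. The first gradient correction to $Q$ is $\int h'^2dz/\lambda_hh^3$, which is positive and begins at order $\beta^2$. The cancellation that hides $\chi$ from direct detection thus does not extend to the wall.

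A fermion $\psi$ with normal momentum $m_\psi\ll|k_z|\ll m_\chi$ sees a thin layer of integrated mass $g_\psi=m_\psi Q/v_H$. Its transfer matrix is $\exp(g_\psi\sigma_1)$, so its reflection probability is $\tanh^2g_\psi$. We compute the pressure on a wall of normal speed $u$ and Lorentz factor $\gamma$ from the momentum of the reflected particles, as in Ref. [12]. If $\rho_\psi$ is the energy density of the species, then

$$
p=\sum_\psi\rho_\psi\tanh^2\!g_\psi\int_{-1}^{1}\frac{y|y|\,dy}{\gamma^4(1-uy)^4}
=\eta\,\gamma^2u\left(1+\frac{u^2}{3}\right),\qquad
\eta=\frac{7\pi^2}{30}T^4\sum_\psi N_c\tanh^2\!g_\psi , \tag{5}
$$

where $N_c$ counts colors. The friction length is $\ell_f=\sigma/\eta$. Below we use only the inequalities

$$
\eta\gamma u\le p\le\frac{\eta u}{1-u}. \tag{6}
$$

They hold for Eq. (5), and also for the customary covariant law $p=\eta\gamma u$. As usual, we take the plasma to be at rest and apply the drag law at all speeds, although Eq. (5) requires $\gamma T\ll m_\chi$.

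## 3 Energy loss of a wall bounded by a string

For $l\ll R_c$ the wall changes the string trajectory only slightly in one period. We therefore take a Nambu–Goto loop at rest,

$$
\mathbf x=\tfrac12\left[\mathbf a(\zeta-t)+\mathbf b(\zeta+t)\right],\qquad |\mathbf a'|=|\mathbf b'|=1,\qquad 0\le\zeta<l ,
$$

with its center of mass at the origin. Let $R$ be the radius of a ball about the origin that contains it at all times. Since $|\mathbf x'|\le1$, the choice $R=l/4$ is always allowed.

In one period $l/2$ the loop sweeps out a closed oriented surface. Let $w(\mathbf x)$ be the winding number of this surface about the point $\mathbf x$, and define

$$
\nu=\frac{2}{l^3}\int|w|\,d^3x . \tag{7}
$$

Like $\Gamma$, the number $\nu$ depends only on the shape of the loop.

The wall is a thin oriented surface $\mathcal D$ of finite energy, with one sheet ending on the string. It may move in any way, fold, reconnect and shed closed pieces. It feels a drag obeying Eq. (6). It may also emit radiation, which removes energy and momentum densities at rates satisfying $e^0\ge|\mathbf e|$.

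**Energy loss bound.** *Suppose that $\nu>0$, and that the wall starts inside the ball with energy $E_0$. After a time $\tau$ equal to any whole number of periods, the net work done on it by the string satisfies*

$$
W\ge\frac{\kappa\,\sigma l^2}{l+\Lambda\ell_f}\,\tau-3E_0,\qquad
\kappa=\frac{2\nu l}{R},\qquad
\Lambda=\frac lR\left(2+\frac1{4\pi\nu}\right). \tag{8}
$$

For other initial walls only the constant term changes.

The proof combines two standard tools, the flux transport formula and a weighted virial identity. Introduce

$$
K=\int_{\mathcal D}\gamma u^2dA,\qquad M=\int_{\mathcal D}\frac{dA}{\gamma},\qquad U=\int_{\mathcal D}u\,dA ,
$$

and denote their integrals over $0<t<\tau$ by $\bar K,\bar M,\bar U$. Let $E$ be the final wall energy and $E_d$ the energy lost to drag and radiation. Energy conservation gives $\mathcal E\equiv E+E_d=W+E_0$. We abbreviate $r=R/\ell_f$ and $c=1/4\pi\nu$.

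### The wall must sweep a volume

Let $g$ be a smooth function supported in the ball, with $|g|\le1$. The field $\mathbf Y=\mathbf x\int_0^1g(y\mathbf x)\,y^2dy$ obeys $\nabla\cdot\mathbf Y=g$ and $|\mathbf Y|\le R/3$. Its flux through the wall evolves as

$$
\frac{d}{dt}\int_{\mathcal D}\mathbf Y\cdot d\mathbf A=\int_{\mathcal D}g\,\mathbf u\cdot d\mathbf A+\oint\mathbf Y\cdot(\dot{\mathbf x}\times\mathbf x')\,d\zeta . \tag{9}
$$

Reconnection and the annihilation of coincident opposite sheets leave this flux unchanged.

By the divergence theorem, the last term integrates over a period to $\int wg\,d^3x$. The area of the wall is at most its energy divided by $\sigma$. Letting $g$ approach ${\rm sign}\,w$, we find

$$
\nu l^2\tau\le\bar U+\frac{R}{3\sigma}(E+E_0). \tag{10}
$$

Because $|\dot{\mathbf x}||\mathbf x'|\le1/2$, the string sweeps an area of at most $l^2/4$ per period. Taking $R=l/4$ then gives $\int|w|\,d^3x\le(l/12)(l^2/4)$. Hence $\nu\le1/24$ and $c>3/2$.

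### The area of the wall is limited

Equation (10) alone would allow a very large wall to move slowly and dissipate little. We now exclude this.

With $\delta_{\mathcal D}$ the surface delta function, the stress tensor of the wall has

$$
\Theta^{00}=\sigma\gamma\,\delta_{\mathcal D},\qquad
\Theta^{0i}=\sigma\gamma u^i\delta_{\mathcal D},\qquad
\Theta^{ii}=\sigma\left(\gamma u^2-\frac2\gamma\right)\delta_{\mathcal D}.
$$

It satisfies

$$
\partial_t\Theta^{00}+\partial_i\Theta^{0i}=F^0-q^0,\qquad
\partial_t\Theta^{0i}+\partial_j\Theta^{ij}=F^i-q^i . \tag{11}
$$

Here $F$ is the force exerted by the string, $q^0=pu\,\delta_{\mathcal D}+e^0$, and $\mathbf q=p\hat{\mathbf u}\,\delta_{\mathcal D}+\mathbf e$. Equation (6) gives $0\le p-\eta\gamma u\le p-\eta u\le pu$, and therefore

$$
|\mathbf q|\le\eta u\,\delta_{\mathcal D}+q^0,\qquad
|\mathbf q-\eta\gamma\mathbf u\,\delta_{\mathcal D}|\le q^0,\qquad
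\sigma\bar K\le\ell_fE_d . \tag{12}
$$

The four-force per unit worldsheet area is $\sigma$ times a unit normal to the worldsheet [14]. The area element is $(1-\dot{\mathbf x}^2)\,d\zeta\,dt$, with $1-\dot{\mathbf x}^2=\mathbf x'^2$. Per unit $\zeta$ we thus have

$$
|\mathbf F|\le\sigma|\mathbf x'|,\qquad |F^0|\le\sigma|\dot{\mathbf x}||\mathbf x'| . \tag{13}
$$

The average of $\mathbf x'^2$ over the loop and over a period is $1/2$. The Cauchy–Schwarz and Wirtinger inequalities then give

$$
\int_0^\tau\!dt\oint\mathbf x\cdot\mathbf F\,d\zeta\le\frac{\sigma l}{2\pi}\int_0^\tau\!dt\oint\mathbf x'^2d\zeta=\frac{\sigma l^2\tau}{4\pi}=c\,\sigma\nu l^2\tau . \tag{14}
$$

Now consider

$$
I=\int d^3x\left(x^i\Theta^{0i}+\frac{\phi}{\ell_f}\Theta^{00}\right),\qquad
\phi=\tfrac12\max(\mathbf x^2-R^2,0).
$$

The weight $\phi$ vanishes on the string, and outside the ball its gradient cancels the term $\eta\gamma\mathbf u$ of the drag. From Eq. (11),

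$$
\dot I=\sigma(K-2M)+\oint\mathbf x\cdot\mathbf F\,d\zeta-\int_{|\mathbf x|<R}\mathbf x\cdot\mathbf q
-\int_{|\mathbf x|>R}\left[\mathbf x\cdot(\mathbf q-\eta\gamma\mathbf u\,\delta_{\mathcal D})+\frac{\phi\,q^0}{\ell_f}\right]. \tag{15}
$$

Outside the ball $\phi\ge(|\mathbf x|-R)^2/2$, so $|\mathbf x|-\phi/\ell_f\le R+\ell_f/2$ everywhere. By Eq. (12), the last two terms of Eq. (15) sum to at most

$$
r\sigma U+\left(R+\frac{\ell_f}{2}\right)\int q^0d^3x .
$$

Since $|\Theta^{0i}|\le\Theta^{00}$, the same estimate gives $I(\tau)\ge-(R+\ell_f/2)E$. Integrating Eq. (15) and using Eq. (14), we obtain

$$
2\sigma\bar M\le\sigma\bar K+r\sigma\bar U+c\,\sigma\nu l^2\tau+\left(r+\tfrac12\right)\ell_f\mathcal E+I(0). \tag{16}
$$

### Combining the two estimates

The inequality $[2-(r+c)\gamma u]^2\ge0$, divided by $2\gamma$ and integrated, gives

$$
2\bar M\ge2(r+c)\bar U-\tfrac12(r+c)^2\bar K .
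$$

Insert this in Eq. (16) and use $\sigma\bar K\le\ell_fE_d$:

$$
(r+2c)\,\sigma\bar U\le\left[\tfrac12(r+c)^2+1\right]\ell_fE_d+\left(r+\tfrac12\right)\ell_f\mathcal E+c\,\sigma\nu l^2\tau+I(0).
$$

Next eliminate $\bar U$ with Eq. (10), noting that $r(r+2c)/3\le(r+c)^2/2$:

$$
(r+c)\,\sigma\nu l^2\tau\le\left[\tfrac12(r+c)^2+r+\tfrac32\right]\ell_f\mathcal E+\tfrac12(r+c)^2\ell_fE_0+I(0). \tag{17}
$$

Because $c>3/2$, the bracket is at most $\tfrac12(r+c)(r+c+2)$. For a wall that starts inside the ball, $I(0)\le r\ell_fE_0\le\tfrac12(r+c)^2\ell_fE_0$. Therefore

$$
\mathcal E\ge\frac{2\sigma\nu l^2\tau}{R+(c+2)\ell_f}-2E_0 .
$$

With $W=\mathcal E-E_0$ this is Eq. (8), which completes the proof.

For $l\ll\Lambda\ell_f$ the power in Eq. (8) has the viscous form $\propto\eta l^2$. For $l\gg\Lambda\ell_f$ it becomes $\kappa\sigma l$, independent of the drag coefficient. This scaling cannot be improved, since Eq. (13) implies $W\le\sigma l\tau/2$.

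### Values of $\nu$

Let $\mathbf S_a=\frac12\oint\mathbf a\times d\mathbf a$, and define $\mathbf S_b$ likewise. Apply the divergence theorem to $(\mathbf k\cdot\mathbf x)\,\mathbf x/4$, for a constant vector $\mathbf k$. Only the terms quadratic in both $\mathbf a$ and $\mathbf b$ survive, and they give $\int w\,\mathbf x\,d^3x=\pm\mathbf S_a\times\mathbf S_b/16$. Hence

$$
\nu\ge\frac{|\mathbf S_a\times\mathbf S_b|}{8Rl^3}. \tag{18}
$$

Thus $\nu>0$ whenever the angular momenta of the left- and right-movers are not collinear.

As a reference shape we use a Burden loop [15], which has cusps and does not intersect itself:

$$
\mathbf x=r_0\left(\cos\vartheta+\tfrac12\cos\vartheta',\ \sin\vartheta,\ \tfrac12\sin\vartheta'\right),\qquad
\vartheta=\frac{\zeta-t}{2r_0},\quad\vartheta'=\frac{\zeta+t}{r_0},\quad r_0=\frac{l}{4\pi}.
$$

It covers its swept surface twice per period. At fixed $(y,z)$ that surface lies at $x=\pm A\pm B$, where $A=(r_0^2-y^2)^{1/2}$ and $B=(r_0^2/4-z^2)^{1/2}$. The winding number has $|w|=2$ for $|A-B|<|x|<A+B$ and vanishes elsewhere.

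It follows that $\int|w|\,d^3x=8\iint\min(A,B)\,dy\,dz$. This is four times the volume $1.52\,r_0^3$ common to two perpendicular cylinders of radii $r_0$ and $r_0/2$. We find $\nu=6.1\times10^{-3}$ and $R=0.12\,l$, and adopt

$$
\nu=0.006,\qquad R=l/8,\qquad\text{so that}\qquad\kappa=0.096,\qquad\Lambda=122 . \tag{19}
$$

## 4 Gravitational wave background

We keep the loop production and radiation model of Ref. [6]. In particular, loops have no peculiar velocity, and harmonic $n$ carries the power $\Gamma_nG\mu^2$ with $\Gamma_n=\Gamma n^{-4/3}/\zeta(4/3)$. We make two further assumptions.

1. The loop evolves slowly, with negligible energy stored in its wall. Equation (8) can then be used as a rate, and the loop does not regain length.
2. During an interval $t_1/4<t<t_1$, with $t_1>4R_c$, the loops keep $\nu$ at least as large, and $R/l$ at most as large, as in Eq. (19).

Let $\ell_1$ be an upper limit on $\ell_f$ in this interval. Then

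$$
\dot l\le-\frac{\kappa}{R_c}\,\frac{l^2}{l+\Lambda\ell_1}. \tag{20}
$$

If the loop shrinks from $l_0$ to $l_1$ during the interval, the quantity $y=1/l_1-1/l_0$ obeys

$$
\ln(1+l_0y)+\Lambda\ell_1y\ge N\equiv\frac{3\kappa t_1}{4R_c}.
$$

The length $l_0$ is at most the length at birth, $l_i\le l_m\equiv\alpha R_c$. Therefore, at all times after $t_1$,

$$
l\le\frac{l_i\,l_*}{l_i+l_*},\qquad\text{where}\qquad
\ln\left(1+\frac{l_m}{l_*}\right)+\frac{\Lambda\ell_1}{l_*}=N . \tag{21}
$$

Whatever its initial size, no loop remains longer than $l_*$.

Faster shrinking moves radiation to higher frequency. The quantity that can be bounded is therefore the cumulative spectrum

$$
\Omega_<(f)=\int_0^f\Omega_{\rm GW}(f')\,d\ln f',
$$

which equals $\Omega_{\rm GW}/3$ on an $f^3$ tail.

We take $a(t)=\sqrt{2H_rt}$, with $a=1$ today and $H_r=H_0\sqrt{\Omega_r}\simeq2.1\times10^{-20}\,{\rm s}^{-1}$, neglecting changes of $g_*$ in the redshift. The comoving density of loops is $\mathcal N(2H_r)^{3/2}l_i^{-5/2}dl_i$, with $\mathcal N=0.18$. The usual plateau is [16]

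$$
\Omega_{\rm pl}=\frac{128\pi}{9}\,\mathcal N\,\Omega_r\sqrt{\frac{G\mu}{\Gamma}} .
$$

Suppose a loop is no longer than $\bar l$. Its $n$th harmonic is observed below $f$ only if it was emitted while $a<f\bar l/2n$. Since $dt=a\,da/H_r$, the redshifted energy of this radiation is at most

$$
\frac{\Gamma_nG\mu^2}{3H_r}\left(\frac{f\bar l}{2n}\right)^3 .
$$

Summing over loops and harmonics gives

$$
\Omega_<(f)\le\frac{\Omega_{\rm pl}}{128}\left(\frac{2\Gamma G\mu}{H_r}\right)^{3/2}f^3\sum_n\frac{\Gamma_n}{\Gamma n^3}\,J,\qquad
J=\int_0^{l_m}l_i^{-5/2}\,\bar l^{\,3}\,dl_i . \tag{22}
$$

Without drag, $\bar l=l_i$ and $J=\frac23l_m^{3/2}$, and Eq. (22) is saturated on the infrared tail. This reproduces the tail of Ref. [6], $\Omega_{\rm GW}=\Omega_{\rm pl}(f/f_b^{(0)})^3$, where the break is defined as the point at which the extrapolated tail meets the plateau:

$$
f_b^{(0)}=4\left[\frac{\zeta(4/3)}{\zeta(13/3)}\right]^{1/3}\sqrt{\frac{H_r}{2\Gamma G\mu\,l_m}}
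\simeq0.88\ {\rm Hz}\ \frac{10^{-12}}{G\mu}\left(\frac{\sigma}{10^9\,{\rm GeV}^3}\right)^{1/2}. \tag{23}
$$

With drag, we split the emission at $t_1$.

- For the emission after $t_1$, Eq. (21) gives $J\le l_*^{3/2}\int_0^\infty y^{1/2}(1+y)^{-3}dy=\frac\pi8l_*^{3/2}$.
- For the emission before $t_1$, the same argument applies with $\bar l=\min(l_i,\,2na(t_1)/f)$. It gives $J\le\frac43\,[2na(t_1)/f]^{3/2}$ in harmonic $n$.

Adding the two contributions, we obtain the ceiling

$$
\boxed{\ \Omega_<(f)\le\frac{\Omega_{\rm pl}}{3}\left[\left(\frac f{f_b}\right)^3+\left(\frac f{f_e}\right)^{3/2}\right],\qquad
f_b=\left(\frac{16}{3\pi}\right)^{1/3}\sqrt{\frac{l_m}{l_*}}\ f_b^{(0)}\ } \tag{24}
$$

where

$$
f_e=\left[\frac{4\zeta(4/3)}{\zeta(17/6)}\right]^{2/3}\frac1{\Gamma G\mu}\sqrt{\frac{H_r}{2t_1}} .
$$

For $f_b^2/f_e\ll f\ll f_b^{(0)}$, the ceiling lies below the standard spectrum by the factor $(f_b/f_b^{(0)})^3$.

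For numerical values we choose $m_2=300$ GeV and $\sin\theta=0.1$, as in Ref. [2]. We set $m_\chi=62$ GeV, near the Higgs resonance where large $v_s$ is allowed [6], and do not recompute the relic density. Then $\sigma=117\,{\rm GeV}\times v_s^2$ and $\beta=0.081\,v_s/v_H$.

We use the drag only between $T=4$ GeV and $T=2$ GeV. With $g_*=80$ this gives $t_1=1.03\times10^{17}\,{\rm GeV}^{-1}$ and $f_e\simeq4\times10^{-8}\,{\rm Hz}/G\mu$. In Eq. (5) we include $b$, $c$ and $\tau$, with masses $3.0$, $0.65$ and $1.78$ GeV. To allow for the $b$ threshold and the finite wall width, we compute $\ell_1$ from half of $\eta(2\,{\rm GeV})$. Table 1 lists the results.

| $v_s$ [GeV] | $G\mu$ | $Q$ | $\ell_1$ [GeV$^{-1}$] | $N$ | $l_m/l_*$ | $f_b^{(0)}$ [Hz] | $f_b$ [Hz] | $(f_b/f_b^{(0)})^3$ |
|---|---|---|---|---|---|---|---|---|
| $10^5$ | $10^{-11}$ | 50 | $6.0\times10^{10}$ | 5.8 | 37 | 3.0 | 22 | $3.8\times10^2$ |
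| $10^5$ | $10^{-12}$ | 50 | $6.0\times10^{10}$ | 58 | 93 | 30 | 340 | $1.5\times10^3$ |
| $3\times10^4$ | $10^{-12}$ | 22 | $2.4\times10^{10}$ | 5.2 | 57 | 9.0 | 81 | $7.3\times10^2$ |
| $10^4$ | $10^{-13}$ | 9.6 | $1.3\times10^{10}$ | 5.8 | 96 | 30 | 350 | $1.6\times10^3$ |
| $10^4$ | $10^{-15}$ | 9.6 | $1.3\times10^{10}$ | 580 | 450 | $3.0\times10^3$ | $7.6\times10^4$ | $1.6\times10^4$ |

*Table 1: The standard break $f_b^{(0)}$ and the lower limit $f_b$ on the break with drag, both evaluated with the wall tension of Eq. (2).*

The first four standard breaks lie in or near the band of ET and CE. In the second row, the standard signal at 10 Hz is $h^2\Omega_{\rm GW}\sim10^{-12}$, above the projected sensitivity of order $10^{-13}$ [17]. Equation (24) limits $3h^2\Omega_<$ at that frequency to $1.4\times10^{-15}$.

For large $N$, Eq. (21) gives $l_*\simeq4\Lambda\mu/3\kappa\eta t_1$, with $\eta=\sigma/\ell_1$, and the wall tension drops out. If also $g_\psi\ll1$, then

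$$
f_b\simeq8\ {\rm Hz}\times Q\times\frac{10^{-12}}{G\mu}. \tag{25}
$$

The limit on the break is then set by the Higgs charge of the wall, so a measured break cannot be converted into $\sigma$ through Eq. (23).

The effect requires $N$ of at least a few, or $\sigma/G\mu\gtrsim10^{23}\,{\rm GeV}^3$. Our bound therefore does not change spectra whose break lies in the LISA or pulsar timing bands. It also does not cover objects formed in the final collapse of the long-string network.

The main limitation is assumption 2. Simulated loops are three-dimensional [18], but we have not evaluated $\nu$ for them. With $\nu=0.002$, the second row of Table 1 gives $f_b/f_b^{(0)}\simeq4$ and a suppression of about 60.

The drag also changes the shape of a loop and tends to flatten it. Planar kinky loops intersect themselves [19], and the resulting fragments would radiate at still higher frequencies. We have not shown that flattening always ends in this way, and a loop that reached $\nu\simeq0$ without reconnecting would escape the ceiling. Without assumption 2, what follows is an alternative: by the time $t_1$, every loop has either shrunk below $l_*$ or left the range of shapes specified by Eq. (19).

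## 5 Conclusions

The walls of the $SO(10)$ pGDM model carry a calculable Higgs charge and feel a drag from Standard Model fermions. We have proved that no motion of a thin oriented wall can shield a loop with $\nu>0$ from this drag. The loss rate is at least $\kappa\sigma l^2/(l+\Lambda\ell_f)$, so a large loop of fixed shape decays on the time scale $R_c/\kappa$, far shorter than its gravitational lifetime. This bound applies to any model with oriented walls bounded by strings and a drag obeying Eq. (6).

For loops that keep a three-dimensional shape, the bound gives the ceiling (24) on the gravitational wave background. In the benchmarks relevant to ET and CE, it raises the infrared break by about an order of magnitude and lowers the tail by about three orders of magnitude. Removing the assumption on the shape requires following the flattening and fragmentation of the loops, which remains open.
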